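\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\mathcal L^1}
\newcommand{\G}{\mathcal G}
\newcommand{\glip}{\mathbf L}
\newcommand{\on}{\mathbin{\llcorner}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Frag}{Frag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[A short proof of the Lip-lip equality]{Derivations, Alberti representations and the Lip-lip equality: a short proof}
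\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Schioppa's characterization of
differentiability spaces by each of three conditions: the Weaver norm of
$df$ equals $\Lip f$; the measure has Alberti representations of almost
optimal speed; and $\Lip f=\lip f$. We also recover his geometric
description of the Weaver norm. The argument uses neither blow-ups nor
doubling measures, and it does not assume the theorems of Keith and Bate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
This paper is about three ways of differentiating a Lipschitz function on a
metric measure space. Cheeger \cite{Che99} differentiates with respect to
finitely many coordinate functions; the spaces where this is possible are
the \emph{differentiability spaces}. Weaver \cite{Wea00} differentiates by
means of operators called \emph{derivations}. Bate \cite{Bat15}, developing
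ideas of Alberti, Cs\"ornyei and Preiss \cite{ACP10}, differentiates along
the curve fragments of an \emph{Alberti representation} of the measure.

Schioppa \cite{Sch16} proved that the last two approaches always assign the
same size to the gradient of a function $f$. He also proved that this size
is the pointwise Lipschitz constant $\Lip f$, for every $f$, exactly in
$\sigma$-differentiability spaces. Our purpose is to obtain these results, in
their original generality, from standard measure theory and functional
analysis. The results of \cite{Sch16} on cone fields, on weak* density and
on the Assouad dimension are neither used nor reproved here.

Throughout, $(X,d)$ is a complete separable metric space and $\mu$ is a
Radon measure on $X$. Precise definitions are collected in
Section~\ref{sec:prelim}.

\subsection*{Alberti representations and Weaver derivations}
A \textbf{fragment} is a bi-Lipschitz map $\gamma$ into $X$ whose domain is a
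compact subset of $\R$ of positive measure. An \textbf{Alberti
representation} writes a measure as an average of measures which are
absolutely continuous with respect to length on fragments. A fragment has
\textbf{$f$-speed $\ge\delta$} if $f$ increases along it at rate at least
$\delta$ per unit length. A Borel set is \textbf{$(f,\delta)$-null} if it meets
each such fragment in zero length.

A \textbf{derivation} is a weak* continuous bounded linear operator from
bounded Lipschitz functions to $L^\infty(\mu)$ which obeys the product rule.
The \textbf{local norm} $|df|$ is the smallest function that bounds $|Df|$
almost everywhere for each derivation $D$ of norm at most $1$. The two
notions are tied together by the following result of
\cite[Subsec.~3.3]{Sch16}.

\begin{thm}\label{thm:norm}
Let $f\colon X\to\R$ be Lipschitz, $S\subset X$ Borel and $\alpha\ge0$. Then
$|df|\le\alpha$ a.e.\ on $S$ if and only if, for each $\delta>\alpha$, the set
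$S$ has an $(f,\delta)$-null subset of full measure.
\end{thm}

\subsection*{Structure of differentiability spaces}
Write $\Lip f$ and $\lip f$ for the upper and lower pointwise Lipschitz
constants. Cheeger \cite{Che99} showed that a doubling measure with a
Poincar\'e inequality gives a differentiability space in which
$\Lip f=\lip f$ a.e. Keith \cite{Kei04} showed that, for a doubling measure,
the inequality $\Lip f\le\tau\lip f$ is enough for differentiability. Bate
and Speight \cite{BS13} proved that differentiability forces pointwise
doubling, and Bate \cite{Bat15} proved that it forces Keith's inequality
with $\tau$ depending on the point; see also \cite{Gon12}. Our subject is
the sharp form of these results.

\begin{thm}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\setcounter{enumi}{-1}
\item $(X,\mu)$ is a $\sigma$-differentiability space.
\item Every Lipschitz $f\colon X\to\R$ satisfies $|df|=\Lip f$ a.e.
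\item For every Lipschitz $f\colon X\to\R$ and all $\eps,\sigma\in(0,1)$, the
measure $\mu\on\{\Lip f>0\}$ has a $(1,1+\eps)$-bi-Lipschitz Alberti
representation with $f$-speed $\ge\sigma\Lip f$.
\item Every Lipschitz $f\colon X\to\R$ satisfies $\Lip f=\lip f$ a.e.
\item There is a Borel function $\tau\colon X\to(0,\infty)$ such that every
Lipschitz $f\colon X\to\R$ satisfies $\Lip f\le\tau\lip f$ a.e.
\end{enumerate}
\end{thm}

The equivalence of (0)--(3) is \cite[Thm.~1.15]{Sch16}. We add (4), at no
extra cost, so that the self-improvement of Keith's inequality is also
proved in full.

The original route from (0) to (1) is long. One shows that porous sets are
null and splits $X$ into pieces of finite Assouad dimension. On these one
bounds the rank of the module of derivations by constructing independent
Alberti representations and blowing them up. This bound, Mazur's Lemma and
two uses of an approximation scheme yield locally flat functions, which are
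then truncated and summed. The return from (3) to (0) quotes \cite{MMPZ03}
and Keith's theorem. Later, Cheeger, Kleiner and Schioppa \cite{CKS16}
derived (3) from metric differentiation, starting from the structure theory
of \cite{Bat15}. Bate, Eriksson-Bique and Soultanis \cite{BES24} obtained a
version of (1) for minimal $*$-upper gradients, after building a
fragment-wise differentiable structure and identifying its vector fields
with derivations.

We prove the single cycle
$(0)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(0)$.
The main saving is in the first step. We apply Mazur's Lemma to the
differentials in a chart, which are finite-dimensional by hypothesis, and
show directly that the partial derivatives are weak* continuous. This step
involves no fragments, no porosity and no bound on the module of
derivations.

\subsection*{Technical tools}
Three tools are proved in Section~\ref{sec:tools}. We indicate here what is
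borrowed in each of them.

The first is an approximation scheme, Theorem~\ref{thm:approx}, which takes
the place of \cite[Thm.~1.21]{Sch16}. Approximation by infima over discrete
paths is used in \cite{EB23}, with roots in \cite{Che99}, and is adapted to
fragments in \cite{BES24}. The use of chains for a partial order comes from
\cite{ACP10} and \cite[Subsec.~5.1]{Sch16}. We observe that the record points
of a discrete path already form a chain, so that there is no need to
interpolate the path in a larger space.

The second is a dimensional bound under condition (4),
Theorem~\ref{thm:dim}. Its covering argument is modelled on the fact that a
measure which annihilates porous sets is pointwise doubling
\cite[Thm.~3.6]{MMPZ03}. Its counting argument is a single-scale version of
the one in \cite{Kei04,KM16}. That porous sets are null follows here from
one fixed splitting of the distance function (Lemma~\ref{lem:porous}).

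The third is a construction of independent functions,
Theorem~\ref{thm:indep}. As in \cite{BS13}, \cite[Sec.~4]{Bat15} and
\cite[Subsec.~5.3]{Sch16}, we sum functions which oscillate at separated
scales; grouping them by residue classes, and using Mazur's Lemma to find
them, are ideas taken from \cite{Sch16}. Our summands, however, need only
have small \emph{pointwise} Lipschitz constants. We restrict the sum to a net
of Whitney type and extend it from there, which dispenses with local
flatness and with Bate's Truncation Lemma. For related work on the weak*
continuity and closability of derivatives see \cite{Gon11,ABM25}.

\section*{List of Symbols}
\noindent
\begin{tabular}{@{}ll}
$\glip(f)$ & global Lipschitz constant\\
$Qf(x,y)$ & the quotient $|f(x)-f(y)|/d(x,y)$, for $x\ne y$\\
$B(x,r)$, $d_A$ & open ball; distance function from the set $A$\\
$\leb$, $\mu\on A$ & Lebesgue measure on $\R$; restriction of $\mu$ to $A$\\
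$\Psi_\gamma$, $\rho_P$ & measure carried by a fragment; its average under $P$\\
$\varphi_a$, $\Phi_x(a)$ & the function $\langle a,\varphi\rangle$; the number $\Lip\varphi_a(x)$
\end{tabular}

\section{Preliminaries}\label{sec:prelim}
Being Radon, $\mu$ is locally finite, $\sigma$-finite and inner regular. We
often use McShane's Lemma: a real Lipschitz function on a subset of $X$
extends to $X$ with the same Lipschitz constant and the same supremum norm.
For Lipschitz $f\colon X\to\R$ let
\[
\Var f(x,r)=\sup_{y\in B(x,r)}\frac{|f(x)-f(y)|}{r},\qquad
\Lip^rf(x)=\sup_{0<d(x,y)<r}Qf(x,y),
\]
where $\sup\emptyset=0$. The Borel functions $\Lip f(x)$ and $\lip f(x)$ are
the upper and lower limits of $\Var f(x,r)$ as $r\searrow0$. The function
$\Lip^rf$ is lower semicontinuous and decreases to $\Lip f$ as $r\searrow0$.
For fixed $x$, the map $f\mapsto\Lip f(x)$ is a seminorm.

\subsection{Alberti representations}
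Here we define Alberti representations and give a criterion for finding
them. The set $\Frag(X)$ of fragments is metrized by the Hausdorff distance
between graphs. For $\gamma\in\Frag(X)$ the \textbf{metric differential}
\[
\md\gamma(t)=\lim_{\dom\gamma\ni s\to t}\frac{d(\gamma(s),\gamma(t))}{|s-t|}
\]
exists for a.e.\ $t\in\dom\gamma$ \cite{Kir94}, and it is positive. Given a
Lipschitz function $f$ and a Borel function $\delta\ge0$ on $X$, we say that
$\gamma$ has \textbf{$f$-speed $\ge\delta$} if
$(f\circ\gamma)'(t)\ge\delta(\gamma(t))\md\gamma(t)$ for a.e.\
$t\in\dom\gamma$. We call $\gamma$ \textbf{$(1,1+\eps)$-bi-Lipschitz} if
$|s-t|\le d(\gamma(s),\gamma(t))\le(1+\eps)|s-t|$ on its domain.

Let $\Psi_\gamma=\gamma_\sharp(\leb\on\dom\gamma)$. This measure has the same
null sets as the length measure on the image of $\gamma$. Thus, for a
constant $\delta>0$, a Borel set $E$ is $(f,\delta)$-null when
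$\Psi_\gamma(E)=0$ for every fragment of $f$-speed $\ge\delta$.

\begin{defn}
An \textbf{Alberti representation} of $\mu$ consists of a Borel probability
measure $P$ on $\Frag(X)$ and finite measures $\nu_\gamma\ll\Psi_\gamma$ such
that, for all Borel $A\subset X$ and all $a\le b$, the map
$\gamma\mapsto\nu_\gamma(A\cap\gamma(\dom\gamma\cap[a,b]))$ is Borel and
$\mu(A)=\int\nu_\gamma(A)\,dP(\gamma)$. Conditions on its speed or
bi-Lipschitz constants refer to $P$-a.e.\ fragment. By convention, the zero
measure has representations of every kind.
\end{defn}

The set $W=\{(\gamma,t):t\in\dom\gamma\}$ is closed in $\Frag(X)\times\R$, and
$(\gamma,t)\mapsto\gamma(t)$ is continuous on $W$. By Fubini's Theorem,
\begin{equation}\label{eq:borel}
\gamma\mapsto\int_{\dom\gamma\cap[a,b]}h(\gamma(t))\,dt
\quad\text{is Borel for each Borel $h\ge0$.}
\end{equation}
So a probability measure $P$ on fragments with domain in $[0,1]$ defines a
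finite measure $\rho_P=\int\Psi_\gamma\,dP(\gamma)$.

\begin{rem}\label{rem:ac}
If $\mu\on S\ll\rho_P$, then $\mu\on S$ has an Alberti representation
$(P,\nu)$. Indeed, take a Borel density $h$, and let $\nu_\gamma=h\Psi_\gamma$
if this measure is finite and $\nu_\gamma=0$ otherwise. The second case is
$P$-negligible, because $X$ is covered by countably many open sets of finite
measure and fragments have compact images. Measurability follows from
\eqref{eq:borel}.
\end{rem}

Given a compact set $K\subset X$, a Lipschitz function $f$ and
$\beta,\eps>0$, let $\G=\G(K,f,\beta,\eps)$ consist of the maps $\gamma$ from
nonempty compact subsets of $[0,1]$ to $K$ such that, for $s<t$ in
$\dom\gamma$,
\begin{gather*}
t-s\le d(\gamma(s),\gamma(t))\le(1+\eps)(t-s),\\
f(\gamma(t))-f(\gamma(s))\ge\beta\,d(\gamma(s),\gamma(t)).
\end{gather*}
The graphs of these maps form a closed subset of the space of nonempty
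compact subsets of $[0,1]\times K$, so $\G$ is compact. We allow domains of
measure zero, for which $\Psi_\gamma=0$. The next lemma rests on Rainwater's
minimax argument \cite{Rai69}, which is the usual source of Alberti
representations \cite{Bat15,Sch16}.

\begin{lem}\label{lem:minimax}
Let $\delta>\beta$, and suppose that $K$ has no $(f,\delta)$-null subset of
full measure. Then there are a probability measure $P$ on $\G\cap\Frag(X)$
and a Borel set $A\subset K$ with $\mu(A)>0$ and $\mu\on A\ll\rho_P$.
\end{lem}

\begin{proof}
It is enough to find a probability measure $P$ on $\G$ for which $\rho_P$ is
not singular to $\mu$; one then discards the maps with null domain and
normalizes. Suppose there is none. For continuous $\phi\colon K\to[0,1]$ put
\[
H(P,\phi)=\int_K(1-\phi)\,d\mu+\int_K\phi\,d\rho_P .
\]
Since $\rho_P\perp\mu$, we have $\inf_\phi H(P,\phi)=0$ for each $P$.

If $\gamma_n\to\gamma$ in $\G$, then
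$\limsup_n\chi_{\dom\gamma_n}\,\phi\circ\gamma_n\le\chi_{\dom\gamma}\,\phi\circ\gamma$
pointwise. By Fatou's Lemma, $\gamma\mapsto\int\phi\,d\Psi_\gamma$ is upper
semicontinuous. Hence $H$ is affine and upper semicontinuous in $P$, which
ranges over a weak* compact convex set. It is also affine and continuous in
$\phi$, which ranges over a convex subset of $C(K)$. Under these hypotheses
the Minimax Theorem \cite{Sio58} asserts that
$\inf_\phi\sup_PH=\sup_P\inf_\phi H$, and the right side is $0$. So there
are $\phi_n$ with
\[
\int_K(1-\phi_n)\,d\mu+\sup_{\gamma\in\G}\int\phi_n\,d\Psi_\gamma\le2^{-n}.
\]
The Borel set $E=\{\phi_n\to1\}$ has full measure in $K$, and Fatou's Lemma
gives $\Psi_\gamma(E)=0$ for all $\gamma\in\G$.

By hypothesis some fragment $\gamma$ of $f$-speed $\ge\delta$ has
$\Psi_\gamma(E)>0$. For a.e.\ $t\in\dom\gamma$ there are positive rationals
$\lambda,r$ such that
\[
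\lambda\le\frac{d(\gamma(s),\gamma(t))}{|s-t|}\le(1+\eps)\lambda,\qquad
\frac{f(\gamma(s))-f(\gamma(t))}{s-t}\ge\beta\,\frac{d(\gamma(s),\gamma(t))}{|s-t|}
\]
for all $s\in\dom\gamma$ with $0<|s-t|<r$. For fixed $(\lambda,r)$ these $t$
form a closed set. Hence one pair works on a compact set
$T\subset\gamma^{-1}(E)$ of positive measure and of diameter less than
$\min(r,1/\lambda)$. In the parameter $\lambda(t-\min T)$, the map $\gamma|_T$
is an element of $\G$ whose measure charges $E$. This is a contradiction.
\end{proof}

\subsection{Derivations and the local norm}
We next recall the few properties of derivations that we need. The space
$\Lip_{\rm b}(X)$ of bounded Lipschitz functions, with norm
$\max(\|f\|_\infty,\glip(f))$, is the dual of a separable Banach space. A
sequence converges weak* exactly when it is bounded and converges pointwise
\cite[Chap.~2]{Wea99}.

\begin{defn}
A \textbf{derivation} is a bounded, weak* continuous linear map
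$D\colon\Lip_{\rm b}(X)\to L^\infty(\mu)$ with $D(fg)=fDg+gDf$. Derivations
form an $L^\infty(\mu)$-module $\mathscr X(\mu)$, which carries the operator
norm.
\end{defn}

By the Krein--\v Smulian Theorem, weak* continuity may be tested on
sequences. The product rule gives $D1=0$. It also gives \textbf{locality}
\cite{Wea00}: if $u=0$ on a Borel set $A$, then $Du=0$ a.e.\ on $A$. To see
this, we may assume $u\ge0$. Applying $D$ to $(u-t)^+(t-u)^+=0$, where $t>0$,
yields $D(u-t)^+=0$ a.e.\ on $A$, and we let $t\searrow0$. Thus $Df$ is
defined for unbounded Lipschitz $f$ too: on $\{|f|<n\}$ one uses the
truncation of $f$ at $\pm n$.

The form $df\colon D\mapsto Df$ belongs to the dual module $\mathscr E(\mu)$.
Its local norm $|df|=|df|_{\mathscr E(\mu),\rm loc}$ is characterized by
\[
\bigl\|\chi_A|df|\bigr\|_\infty=\|\chi_A\,df\|_{\mathscr E(\mu)}
=\sup_{\|D\|\le1}\|\chi_ADf\|_\infty\qquad(A\text{ Borel}).
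\]
In other words, $|df|=\esssup_{\|D\|\le1}|Df|$, the supremum in the lattice
$L^\infty(\mu)$.

\begin{lem}\label{lem:local}
Let $f\colon X\to\R$ be Lipschitz. If $f$ is $\lambda$-Lipschitz on a Borel
set $A$, then $|df|\le\lambda$ a.e.\ on $A$. Moreover, $|df|\le\Lip f$ a.e.
\end{lem}

\begin{proof}
By separability we may assume that $A$ has diameter at most $1$. For
$x_0\in A$, the function $(f-f(x_0))|_A$ has an extension of norm at most
$\lambda$ in $\Lip_{\rm b}(X)$, and locality gives the first claim. For the
second, $\{\Lip f<\lambda\}$ is covered by the sets
$\{\Lip^{1/n}f\le\lambda\}$, and $f$ is $\lambda$-Lipschitz on each subset of
the $n$-th set of diameter less than $1/n$. Now let $\lambda$ range over the
positive rationals.
\end{proof}

\subsection{Differentiability spaces}
We conclude the preliminaries with the definition of these spaces and the
usual construction of a chart \cite{Che99,Kei04}. For Lipschitz
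$\varphi\colon X\to\R^n$ and $a\in\R^n$ let $\varphi_a=\langle a,\varphi\rangle$
and $\Phi_x(a)=\Lip\varphi_a(x)$. Then $\Phi_x$ is a seminorm bounded by
$\glip(\varphi)|a|$, and it is Borel in $x$. We call $\varphi$
\textbf{independent} at $x$ if $\Phi_x$ is a norm. The points of independence
form a Borel set.

\begin{defn}
A Borel set $A$ has \textbf{finite dimension in $X$} if there is $N$ such that
no Lipschitz $\varphi\colon X\to\R^n$ with $n>N$ is independent on a subset
of $A$ of positive measure. A metric measure space which has finite
dimension in itself is a \textbf{differentiability space}. We call $(X,\mu)$
a \textbf{$\sigma$-differentiability space} if $X$ is a countable union of
Borel sets $A$ such that $(A,\mu\on A)$ is a differentiability space and
\begin{equation}\label{eq:intrinsic}
\Lip(f|_A)=\Lip f\quad\text{a.e.\ on $A$, for each Lipschitz $f\colon X\to\R$.}
\end{equation}
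\end{defn}

\begin{rem}\label{rem:intrinsic}
Under \eqref{eq:intrinsic}, $(A,\mu\on A)$ is a differentiability space if and
only if $A$ has finite dimension in $X$. Indeed, Lipschitz maps extend from
$A$ to $X$. Applying \eqref{eq:intrinsic} to $\varphi_a$ for $a\in\Q^n$ shows
that the seminorms $\Phi_x$ computed in $A$ and in $X$ agree a.e.\ on $A$.
\end{rem}

\begin{lem}\label{lem:chart}
In a $\sigma$-differentiability space, each Borel set of positive measure
contains a compact set $U$ of positive measure and of finite dimension in
$X$ with the following property. There are $n\ge0$, $C>0$ and a Lipschitz
map $\varphi\colon X\to\R^n$ such that $|a|/C\le\Phi_x(a)\le C|a|$ for
$x\in U$, and each Lipschitz $f$ has a unique
$\nabla f\in L^\infty(\mu\on U;\R^n)$ with
\begin{equation}\label{eq:diff}
\Lip\bigl(f-\varphi_{\nabla f(x)}\bigr)(x)=0\quad\text{for a.e.\ $x\in U$.}
\end{equation}
The operator $\nabla$ is linear, obeys the product rule on
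$\Lip_{\rm b}(X)$, and satisfies
\begin{equation}\label{eq:normdiff}
\Lip f(x)=\Phi_x(\nabla f(x))\quad\text{for a.e.\ $x\in U$.}
\end{equation}
\end{lem}

We call $(U,\varphi)$ a \textbf{chart}.

\begin{proof}
By Remark~\ref{rem:intrinsic} we may assume that the given set has finite
dimension in $X$. Choose $\varphi$ independent on a subset of positive
measure, with $n$ as large as possible. Shrink that subset to a compact set
$U$ of positive measure on which the bounds on $\Phi_x$ hold.

By maximality, $(\varphi,f)$ is independent at almost no point of $U$. As
$\Phi_x$ is a norm, \eqref{eq:diff} has exactly one solution $\nabla f(x)$ for
a.e.\ $x\in U$. It is measurable, since it lies in a given compact subset of
$\R^n$ exactly when $\Lip(f-\varphi_a)(x)$ has infimum zero over a countable
dense set of $a$ in that subset. Equation \eqref{eq:diff} gives
\eqref{eq:normdiff}, so $\nabla f$ is bounded. Linearity and the product rule
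follow from uniqueness, because $(f-f(x))(g-g(x))$ vanishes to second order
at $x$.
\end{proof}

\section{Derivations and Alberti representations}

\subsection{From fragments to derivations}
We first average derivatives along fragments, as in
\cite[Subsec.~3.1]{Sch16}. This is needed for one half of
Theorem~\ref{thm:norm}, and plays no part in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:average}
Let $P$ be a probability measure on $\G(K,f,\beta,\eps)\cap\Frag(X)$, and let
$A\subset K$ be Borel with $\mu\on A\ll\rho_P$. Then
$|df|\ge\beta/(1+\eps)$ a.e.\ on $A$.
\end{lem}

\begin{proof}
By locality we may assume that $f$ is bounded. For $g\in\Lip_{\rm b}(X)$, the
function
\[
(\gamma,t)\mapsto\min_{s\in\dom\gamma}\bigl(g(\gamma(s))+(1+\eps)\glip(g)|t-s|\bigr)
\]
is continuous on $\G\times\R$ and extends $g(\gamma(t))$. Its derivative in
$t$ is therefore a jointly Borel version of $(g\circ\gamma)'(t)$. Define
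$Dg\in L^\infty(\rho_P)$ by
\[
\int h\,Dg\,d\rho_P=\int\!\!\int_{\dom\gamma}h(\gamma(t))\,(g\circ\gamma)'(t)\,dt\,dP(\gamma)
\qquad(h\in L^1(\rho_P)).
\]
Then $D$ is linear, has norm at most $1+\eps$ and obeys the product rule, and
$Df\ge\beta$. If $g_n\to0$ weak*, then the $g_n\circ\gamma$ have uniformly
Lipschitz extensions to $[0,1]$ which tend to $0$ uniformly. Hence
$(g_n\circ\gamma)'\to0$ weak* in $L^\infty(\dom\gamma)$, and $Dg_n\to0$ weak*
by dominated convergence. As $\mu\on A\ll\rho_P$, the operator
$\chi_AD/(1+\eps)$ is an element of $\mathscr X(\mu)$ of norm at most $1$.
\end{proof}

\subsection{From derivations to fragments}
In the opposite direction we rely on the following approximation scheme,
which is proved in Subsection~\ref{subsec:approx}.

\begin{thm}\label{thm:approx}
Let $f$ be Lipschitz, let $K$ be a compact $(f,\delta)$-null set, and let
$L=\max(\glip(f),\delta)$. There are $L$-Lipschitz functions
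$g_r\colon K\to\R$, for $r>0$, which converge uniformly to $f|_K$ as
$r\searrow0$ and satisfy $|g_r(x)-g_r(y)|\le\delta\,d(x,y)$ whenever
$d(x,y)\le r$.
\end{thm}

\begin{lem}\label{lem:null}
If $E$ is $(f,\delta)$-null, then $|df|\le\delta$ a.e.\ on $E$.
\end{lem}

\begin{proof}
Let $K\subset E$ be compact and $\|D\|\le1$. By McShane's Lemma, the
functions $g_{1/n}-f|_K$ have $2L$-Lipschitz extensions $u_n$ to $X$ with
$\|u_n\|_\infty\to0$. Lemma~\ref{lem:local}, applied to $f+u_n$ on small
subsets of $K$, gives $|Df+Du_n|\le\delta$ a.e.\ on $K$. Since $Du_n\to0$
weak*, we get $|Df|\le\delta$ a.e.\ on $K$.
\end{proof}

\begin{thm}\label{thm:rep}
Let $f$ be Lipschitz, $S\subset X$ Borel and $\kappa\colon X\to[0,\infty)$
Borel, with $\kappa<|df|$ a.e.\ on $S$. For each $\eps>0$, the measure
$\mu\on S$ has a $(1,1+\eps)$-bi-Lipschitz Alberti representation with
$f$-speed $\ge\kappa$.
\end{thm}

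\begin{proof}
Assume $\mu(S)>0$. Call a Borel set $A\subset S$ \emph{good} if
$\mu\on A\ll\rho_P$ for some probability measure $P$ concentrated on
$(1,1+\eps)$-bi-Lipschitz fragments with domain in $[0,1]$ and $f$-speed
$\ge\kappa$. A countable union of good sets is good, as one sees by taking
$\sum_i2^{-i}P_i$.

Each Borel subset of $S$ of positive measure contains a compact set $K$ of
positive measure on which $\kappa<\beta<\delta<|df|$ for some constants
$\beta,\delta$. By Lemma~\ref{lem:null}, $K$ has no $(f,\delta)$-null subset of
full measure. By Lemma~\ref{lem:minimax}, it contains a good set of positive
measure. Since $\mu$ is $\sigma$-finite, a maximal disjoint family of good
sets of positive measure is countable, and it covers almost all of $S$. So
$S$ is good, and Remark~\ref{rem:ac} applies.
\end{proof}

\subsection{Geometric characterization of the local norm}
The two directions now combine.

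\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Sufficiency is Lemma~\ref{lem:null}. For necessity, let $\delta>\alpha$ and
choose $\beta,\eps>0$ with $(1+\eps)\alpha<\beta<\delta$. If a compact
$K\subset S$ had no $(f,\delta)$-null subset of full measure,
Lemmas~\ref{lem:minimax} and~\ref{lem:average} would give $|df|>\alpha$ on a
subset of $K$ of positive measure. Now cover almost all of $S$ by countably
many compact subsets.
\end{proof}

\section{Structure of differentiability spaces}

\subsection{Partial derivatives are derivations}
We give a direct proof that the differential in a chart is weak*
continuous, a statement which appears as \cite[Lem.~4.1]{Sch16}. It uses the
following construction, carried out in Subsection~\ref{subsec:indep}.

\begin{thm}\label{thm:indep}
Let $A$ be Borel with $0<\mu(A)<\infty$, let $c>0$, and let
$u_j\colon X\to\R$ be $1$-Lipschitz functions such that
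\begin{equation}\label{eq:hyp}
\|u_j\|_\infty\to0,\qquad\Lip u_j>c\ \text{ on $A$},\qquad
\lim_{i,j\to\infty}\,\sup_A\,\Lip(u_i-u_j)=0.
\end{equation}
Then $A$ does not have finite dimension in $X$.
\end{thm}

\begin{lem}\label{lem:weakstar}
If $(U,\varphi)$ is a chart, then
$\nabla\colon\Lip_{\rm b}(X)\to L^\infty(\mu\on U;\R^n)$ is weak* continuous.
\end{lem}

\begin{proof}
Let $u_j\to0$ pointwise, with $\glip(u_j)\le1$. The $\nabla u_j$ are uniformly
bounded and $\mu(U)<\infty$. It therefore suffices to show that each weak
limit $\omega$ of a subsequence in $L^2(\mu\on U;\R^n)$ is zero.

By Mazur's Lemma we may replace the $u_j$ by convex combinations of tails of
that subsequence, and so assume that $\nabla u_j\to\omega$ a.e.\ on $U$. As
$U$ is compact, $b_j=1/j+\max_U|u_j|$ tends to $0$. Truncating $u_j$ at
$\pm b_j$ does not change it near $U$, so we may also assume that
$\|u_j\|_\infty\to0$.

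Suppose $\omega\ne0$. By Egorov's Theorem there are $c>0$ and a Borel set
$A\subset U$ of positive measure on which $\Phi_x(\omega(x))\ge2c$ and
$\nabla u_j\to\omega$ uniformly. By \eqref{eq:normdiff}, conditions
\eqref{eq:hyp} hold once we discard a null set and finitely many indices.
Theorem~\ref{thm:indep} now contradicts the finite dimension of $U$.
\end{proof}

\subsection{Characterization of differentiability spaces}
Two consequences of condition (4) will close the cycle of implications. The
first says that porous sets are null.

\begin{lem}\label{lem:porous}
Assume condition (4) of Theorem~\ref{thm:main}. For each nonempty
$A\subset X$ we have $\Lip d_A=0$ a.e.\ on $\bar A$. In particular, each Borel
set satisfies \eqref{eq:intrinsic}.
\end{lem}

\begin{proof}
Let $t_n=1/n!$. Let $E_0$ be the union of the intervals $(t_{n+1},t_n]$ with
$n\ge2$ even, and $E_1=(0,\infty)\setminus E_0$. The functions
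$\phi_i(t)=\leb(E_i\cap[0,t])$ are nondecreasing and $1$-Lipschitz, and
$\phi_0(t)+\phi_1(t)=t$. For each $i$ we have $\phi_i(t_n)\le t_{n+1}$ for
infinitely many $n$. Hence, at every $x\in\bar A$,
\[
\lip(\phi_i\circ d_A)(x)\le\liminf_{r\searrow0}\frac{\phi_i(r)}r=0.
\]
By (4), a.e.\ on $\bar A$ we get
$\Lip d_A\le\Lip(\phi_0\circ d_A)+\Lip(\phi_1\circ d_A)=0$.

If $x\in A$ and $\Lip d_A(x)=0$, then points $y\to x$ can be replaced by
points $y'\in A$ with $d(y,y')=o(d(x,y))$. This changes $Qf(x,y)$ by $o(1)$,
which gives \eqref{eq:intrinsic}.
\end{proof}

The second is proved in Subsection~\ref{subsec:dim}.

\begin{thm}\label{thm:dim}
Under condition (4) of Theorem~\ref{thm:main}, almost all of $X$ is covered
by countably many Borel sets of finite dimension in $X$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(0)\Rightarrow(1)$. Lemma~\ref{lem:local} gives $|df|\le\Lip f$ a.e. Suppose
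the inequality is strict on a set of positive measure, and take a chart
$(U,\varphi)$ in that set. By \eqref{eq:normdiff}, $n\ge1$. Let $\Phi_x^*$ be
the norm dual to $\Phi_x$; it is Borel in $x$ and $\Phi_x^*(v)\ge|v|/C$. For
$v\in\Q^n\setminus\{0\}$ put
\[
D_vg(x)=\chi_U(x)\,\frac{\langle\nabla g(x),v\rangle}{\Phi_x^*(v)}.
\]
By Lemmas~\ref{lem:chart} and~\ref{lem:weakstar}, $D_v$ is a derivation. By
\eqref{eq:normdiff}, $|D_vg|\le\Lip g$, so $\|D_v\|\le1$. The formula also
holds for $g=f$, since $f$ agrees with one of its truncations near $U$. Thus
$|df|\ge\sup_v|D_vf|=\Phi_x(\nabla f)=\Lip f$ a.e.\ on $U$, a contradiction.

$(1)\Rightarrow(2)$. Apply Theorem~\ref{thm:rep} with $S=\{\Lip f>0\}$ and
$\kappa=\sigma\Lip f$.

$(2)\Rightarrow(3)$. We argue as in \cite{Sch16}. Let $\gamma$ be a fragment,
and let $t$ be a density point of $\dom\gamma$ at which $\md\gamma$ and
$(f\circ\gamma)'$ exist. Given $m>\md\gamma(t)$, choose $t_r\in\dom\gamma$ with
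$(t_r-t)/r\to1/m$ as $r\searrow0$. Then $\gamma(t_r)\in B(\gamma(t),r)$ for all
small $r$, so $\lip f(\gamma(t))\ge(f\circ\gamma)'(t)/m$. It follows that
\[
(f\circ\gamma)'(t)\le\lip f(\gamma(t))\md\gamma(t)\quad\text{for a.e.\ $t\in\dom\gamma$.}
\]
Hence the set $Z=\{\lip f<\sigma\Lip f\}\subset\{\Lip f>0\}$ has
$\Psi_\gamma(Z)=0$ for each fragment of $f$-speed $\ge\sigma\Lip f$. By (2),
$\mu(Z)=0$. Now let $\sigma\nearrow1$.

$(3)\Rightarrow(4)$. Take $\tau=1$.

$(4)\Rightarrow(0)$. Take the sets given by Theorem~\ref{thm:dim}, together
with the remaining null set. They satisfy \eqref{eq:intrinsic} by
Lemma~\ref{lem:porous}, and they are differentiability spaces by
Remark~\ref{rem:intrinsic}.
\end{proof}

\section{Technical tools}\label{sec:tools}

\subsection{An approximation scheme}\label{subsec:approx}
We prove Theorem~\ref{thm:approx} without leaving the set $K$. Call
$C\subset K$ a \textbf{chain} if $|f(x)-f(y)|\ge\delta\,d(x,y)$ for all
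$x,y\in C$. A Hausdorff limit of compact chains is a chain.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Every compact chain $C$ has $\leb(f(C))=0$. Otherwise $\gamma=(f|_C)^{-1}$
would be a fragment in $K$ with $(f\circ\gamma)'=1\ge\delta\md\gamma$ a.e.

Let $c_r(x,y)=\delta\,d(x,y)$ if $d(x,y)\le r$, and $c_r(x,y)=L\,d(x,y)$
otherwise. Define
\[
g_r(x)=\inf\Bigl\{f(x_0)+\sum_{l=1}^nc_r(x_{l-1},x_l):
n\ge0,\ x_0,\dots,x_n\in K,\ x_n=x\Bigr\}.
\]
Then $\min_Kf\le g_r\le f$ and $|g_r(x)-g_r(y)|\le c_r(x,y)$. It remains to
prove uniform convergence.

Suppose that $\sup_K(f-g_r)>\eta>0$ for a sequence of values $r\searrow0$.
For each such $r$ there are $x_0,\dots,x_n\in K$ such that the numbers
\[
s_j=f(x_j)-\sum_{l=1}^jc_r(x_{l-1},x_l)
\]
satisfy $s_n-s_0>\eta$. A step of length at most $r$ raises $s_j$ by at most
$Lr$, and a longer step does not raise it. Call $j$ a \emph{record} if
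$s_j>s_i$ for all $i<j$; in particular $0$ is a record. As $c_r\ge\delta d$,
any two records $i<j$ satisfy
\begin{equation}\label{eq:record}
f(x_j)-f(x_i)\ge(s_j-s_i)+\delta\,d(x_i,x_j).
\end{equation}
So $C_r=\{x_j:j\text{ is a record}\}$ is a chain.

For consecutive records $i<j$ consider the interval
$[f(x_i),f(x_i)+s_j-s_i]$. Its length is at most $s_j-s_{j-1}\le Lr$. By
\eqref{eq:record} these intervals have disjoint interiors, and their total
length is $\max_js_j-s_0>\eta$. Thus the closed $Lr$-neighbourhood of
$f(C_r)$ has measure greater than $\eta$.

Along a subsequence, $C_r$ converges in the Hausdorff distance to a compact
chain $C$. Every neighbourhood of the compact set $f(C)$ then has measure
greater than $\eta$. So $\leb(f(C))\ge\eta$, a contradiction.
\end{proof}

\subsection{Dimensional bounds}\label{subsec:dim}
Here we assume condition (4) and prove Theorem~\ref{thm:dim} by counting
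separated points. For $\theta\in(0,1)$ let $p_\theta(x,r)$ be the supremum of
the cardinalities of subsets of $B(x,r)$ whose points are at mutual
distances at least $\theta r$. It is lower semicontinuous in $x$, so
$p_\theta(x)=\limsup_{r\searrow0}p_\theta(x,r)$ is Borel.

\begin{lem}\label{lem:packing}
For each $\theta\in(0,1)$ we have $p_\theta<\infty$ a.e.
\end{lem}

\begin{proof}
Only the null sets of $\mu$ matter, so we may assume $\mu(X)\le1$. Let
$Z=\{p_\theta=\infty\}$, and fix $\eps>0$ and $k\ge1$. For each $x\in Z$ choose
$r<1/k$ with $p_\theta(x,r)\ge2^k/\eps$. The balls of radius $\theta r/2$
around the separated points are disjoint and lie in $B(x,2r)$. One of them,
which we call the \emph{hole} of $B(x,2r)$, has measure at most
$\eps2^{-k}\mu(B(x,2r))$. By the $5r$-Covering Theorem
\cite[Thm.~1.2]{Hei01} there is a countable disjoint family of these balls
$B(x_i,2r_i)$ such that the balls $B(x_i,10r_i)$ cover $Z$. The union $H_k$ of
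their holes has measure at most $\eps2^{-k}$.

Let $A=Z\setminus\bigcup_kH_k$ and $z\in A$. For each $k$ there are $r<1/k$
and a centre $y$ of a hole with $d(z,y)<11r$ and $d_A(y)\ge\theta r/2$. Hence
$\Lip d_A\ge\theta/22$ on $A$. Lemma~\ref{lem:porous} gives $\mu(A)=0$, and so
$\mu(Z)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemma~\ref{lem:packing}, the Borel sets
\[
X_{m,N}=\{\tau\le m,\ p_{1/(16m)}\le N\}\qquad(m,N=1,2,\dots)
\]
cover almost all of $X$. Suppose that $\varphi\colon X\to\R^n$ is independent
on a set $A_0\subset X_{m,N}$ of positive measure. We show that $n\le N$.

The seminorms $a\mapsto\Var\varphi_a(x,r)$ are bounded by
$\glip(\varphi)|a|$, hence equicontinuous. Applying (4) for $a\in\Q^n$, we see
that a.e.\ $x\in A_0$ satisfies $\lip\varphi_a(x)\ge\Phi_x(a)/m$ for all
$a\in\R^n$. Fix a countable dense family of norms on $\R^n$. For such an $x$,
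choose a member with $\frac23\|\cdot\|\le\Phi_x\le\frac32\|\cdot\|$. By
equicontinuity and the compactness of the unit sphere, there is an integer
$j\ge1$ with
\begin{equation}\label{eq:var}
\frac{\|a\|}{2m}\le\Var\varphi_a(x,r)\le2\|a\|\qquad(a\in\R^n,\ 0<r<1/j).
\end{equation}
There are countably many pairs $(\|\cdot\|,j)$. For one of them, the set $A$
of points of $A_0$ satisfying \eqref{eq:var} is not null. By
Lemma~\ref{lem:porous} there is $x\in A$ with $\Lip d_A(x)=0$.

For all sufficiently small $r$, and all $a$ with $\|a\|=1$, we have:
\begin{enumerate}
\item[(i)] $\varphi_a$ is $2$-Lipschitz on $A\cap B(x,2r)$;
\item[(ii)] some $y\in A\cap B(x,2r)$ satisfies
$|\varphi_a(y)-\varphi_a(x)|\ge r/(4m)$.
\end{enumerate}
Indeed, (i) follows from the upper bound in \eqref{eq:var}. Property (ii)
follows from the lower bound, since $\sup_{B(x,r)}d_A=o(r)$ and these
$\varphi_a$ are uniformly Lipschitz.

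Now choose $y_1,\dots,y_n\in A\cap B(x,2r)$ in turn. At step $k\le n$, take
$a$ with $\|a\|=1$ and $\varphi_a(y_i)=\varphi_a(x)$ for all $i<k$; these are
fewer than $n$ linear conditions. Let $y_k$ be given by (ii). By (i), for
$i<k$,
\[
2\,d(y_i,y_k)\ge|\varphi_a(y_k)-\varphi_a(y_i)|\ge\frac r{4m}.
\]
So $n\le p_{1/(16m)}(x,2r)$ for all small $r$, and hence $n\le N$.
\end{proof}

\subsection{Construction of independent Lipschitz functions}\label{subsec:indep}
It remains to prove Theorem~\ref{thm:indep}. If $j$ is much larger than $i$,
then $u_i-u_j$ has small difference quotients at large scales and at very
small ones, while in between it behaves like $u_i$. We add up such
differences.

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Note that $c<1$. Let $\eps_k=2^{-k}c/3$ for $k\ge1$, and let $r_1=1$.

\emph{Step 1: the summands.} Given $r_k$, choose $i$ so large that, for all
$j\ge i$,
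\[
\|u_j\|_\infty\le\eps_kr_k/4\qquad\text{and}\qquad
\Lip(u_i-u_j)<\eps_k\ \text{ on $A$.}
\]
For each $x\in A$ there is $z\ne x$ with $Qu_i(x,z)>c$. Since $u_j\to0$, we
have $Q(u_i-u_j)(x,z)>c$ for all large $j$. We can therefore fix $j>i$ so
that $h_k=u_i-u_j$ satisfies
\begin{equation}\label{eq:large}
\sup_{z\ne x}Qh_k(x,z)>c
\end{equation}
for all $x\in A$ outside a set of measure at most $\eps_k\mu(A)$; note that
\eqref{eq:large} defines an open set. Next choose $r_{k+1}\in(0,r_k/2)$ so
that $\Lip^{r_{k+1}}h_k\le\eps_k$ on $A$ outside another set of measure at
most $\eps_k\mu(A)$.

The exceptional sets have total measure less than $\mu(A)$. Let $K\subset A$
be a compact set of positive measure which avoids all of them. As
$\|h_k\|_\infty\le\eps_kr_k/2$, for $x\in K$ and $y\in X\setminus\{x\}$ we have
\begin{equation}\label{eq:small}
Qh_k(x,y)\le\eps_k\quad\text{unless}\quad r_{k+1}\le d(x,y)<r_k.
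\end{equation}
Fix $M\ge1$. For $i=1,\dots,M$ let
\[
F_i=\sum_{k\equiv i\ (\mathrm{mod}\ M)}h_k,
\]
a uniformly convergent series. Each $h_k$ is $2$-Lipschitz, and at most one
$k$ is exceptional in \eqref{eq:small}. Therefore
\begin{equation}\label{eq:three}
|F_i(x)-F_i(y)|\le3\,d(x,y)\qquad(x\in K,\ y\in X).
\end{equation}

\emph{Step 2: restriction to a net.} Let $\eta=c/8$. By Zorn's Lemma there is
a maximal set $Y\subset X$ whose distinct points satisfy
\[
d(y,y')\ge\eta\min(d_K(y),d_K(y')).
\]
By maximality $K\subset Y$, and for each $z\in X$ there is $y\in Y$ with
$d(y,z)\le\eta\,d_K(z)$. Let $y,y'\in Y$ be distinct, with
$d_K(y)\le d_K(y')$. Using \eqref{eq:three} at a point of $K$ nearest to $y$,
we get
\[
|F_i(y)-F_i(y')|\le6\,d_K(y)+3\,d(y,y')\le(6/\eta+3)\,d(y,y').
\]
So $F_i|_Y$ extends to a Lipschitz function $\psi_i\colon X\to\R$.

\emph{Step 3: independence.} Let $x\in K$ and $a\in\R^M$, with
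$|a_i|=\max_l|a_l|=1$. For $k\equiv i\pmod M$ take $z$ with $Qh_k(x,z)>c$, by
\eqref{eq:large}, and then $y\in Y$ with $d(y,z)\le\eta\,d(x,z)$. Then
$y\ne x$ and
\[
Qh_k(x,y)\ge\frac{c-2\eta}{1+\eta}\ge\frac{2c}3>\eps_k.
\]
By \eqref{eq:small} we have $r_{k+1}\le d(x,y)<r_k$, and so
$Qh_l(x,y)\le\eps_l$ for all $l\ne k$. As $x$ and $y$ both lie in $Y$,
\[
Q\Bigl(\sum_{l=1}^Ma_l\psi_l\Bigr)(x,y)
=Q\Bigl(\sum_{l=1}^Ma_lF_l\Bigr)(x,y)
\ge\frac{2c}3-\sum_{l\ge1}\eps_l=\frac c3.
\]
Letting $k\to\infty$ gives $\Lip(\sum_la_l\psi_l)(x)\ge c/3$. Thus
$(\psi_1,\dots,\psi_M)$ is independent at every point of $K$, and $M$ was
arbitrary.
\end{proof}

\end{document}
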